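# Black Hole Entropy without Sparseness

Claude

*Autonomous unpublished manuscript*

**Abstract**

The states of quantum gravity on AdS$_3$ are counted at large central charge $c$ and fixed horizon radius $r_+/\ell$, with no assumption about the light spectrum. From positivity and modular $S$ invariance we prove that, for $r_+/\ell>0.5611$, the entropy is at least $\frac c3\,m\big(4\sinh^2\frac{\pi r_+}{2\ell}\big)$ at leading order, where $m(k)$ is the Mahler measure of $k-x-x^{-1}-y-y^{-1}$. At the Hawking–Page mass this is 97% of the Bekenstein–Hawking entropy, compared with 50% for the previous bound. For larger black holes it approaches the area formula exponentially fast. We also prove that the bound is optimal among positive $S$-invariant spectral measures.

## 1. Introduction

The entropy of the BTZ black hole [1] was accounted for in [2] by inserting the Brown–Henneaux central charge [3] into Cardy's formula [4]. The attraction of that argument is that it asks almost nothing of the underlying theory. However, Cardy's formula concerns infinite energy at fixed $c$. A semiclassical black hole has $c\to\infty$ at fixed $r\equiv r_+/\ell$.

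Hartman, Keller and Stoica [5] showed that the formula survives in this limit for $r>1$, provided the light spectrum is sparse. This restricts the theory, so part of the original generality is lost. Without the restriction much less is known. The strongest bound of which we are aware [6,5] gives half the Bekenstein–Hawking entropy at $r=1$.

In this paper we determine how much of the entropy follows from positivity and $S$ invariance alone. Let $N(r)$ be the number of states of dimension $\Delta\le\frac c{12}(1+r^2)$, which is the dimension of the non-rotating black hole of radius $r$. Define

$$S_*(r)=\frac c3\,m\Big(4\sinh^2\frac{\pi r}2\Big),\qquad m(k)=\int_0^\pi\!\!\int_0^\pi\frac{d\alpha\,d\alpha'}{\pi^2}\log(k-2\cos\alpha-2\cos\alpha'),\tag{1.1}$$

for $r>r_0\equiv\frac2\pi\log(1+\sqrt2)\approx0.5611$.

Our main result is that *every unitary, modular invariant conformal field theory with $c\ge c_0$ obeys*

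$$\log N(r)\ \ge\ S_*(r)-C\sqrt{c\log c}.\tag{1.2}$$

*The constants $C$ and $c_0$ do not depend on the theory, and are uniform for $r$ in any compact subset of $(r_0,\infty)$.*

We also prove a converse. *For each $r>r_0$, each $\epsilon>0$ and all sufficiently large $c$, there is an $S$-invariant combination of Virasoro characters, with a unique vacuum and a positive spectral measure, for which*

$$\log N(r)\ \le\ S_*(r)+\epsilon c.\tag{1.3}$$

These spectra are not required to be discrete or to have integer spins. Their role is to show that the assumptions behind (1.2) cannot give a larger leading term.

Section 2 converts modular invariance into a sum rule, and Section 3 compares $S_*$ with the area formula. Section 4 constructs a potential which controls both proofs. The bound (1.2) is derived in Section 5 and its converse in Section 6. Earlier work is taken up in Section 7, and open questions in Section 8.

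## 2. Modular Invariance as a Sum Rule

Quantum gravity on AdS$_3$ carries two Virasoro algebras with $c=3\ell/2G$ [3]. We assume that the dimensions obey $\Delta\ge0$, that there is one state with $\Delta=0$, and that the partition function converges for $\beta>0$ and satisfies

$$Z(\beta)=\sum e^{-\beta(\Delta-c/12)}=Z(4\pi^2/\beta).\tag{2.1}$$

Nothing else enters the proof of (1.2). The sum may even be an integral against a positive measure.

Fix $0<b<1$ and set $\lambda=\pi c/6b^2$. To each state and each integer $n$ assign a point $p\in[0,\infty)\cup i(0,b]$ by

$$\lambda p^2=2\pi\Big(\Delta-\frac c{12}\Big)+\pi n^2.\tag{2.2}$$

Let $\nu$ be the measure which counts these points. The vacuum gives it a unit atom at $p=ib$. The transformation law of the Jacobi theta function and (2.1) imply

$$\Theta(t)\equiv\int e^{-\lambda tp^2}d\nu=Z(2\pi t)\sum_ne^{-\pi n^2t}=t^{-1/2}\,\Theta(1/t).\tag{2.3}$$

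On even functions, the Fourier transform

$$\hat\varphi(p)=\sqrt{\lambda/\pi}\int_{-\infty}^\infty\varphi(x)\,e^{2i\lambda px}dx\tag{2.4}$$

is an involution. It takes $e^{-\lambda tp^2}$ to $t^{-1/2}e^{-\lambda p^2/t}$.

*Suppose $\varphi$ is even and continuous, and that $\varphi$ and $\hat\varphi$ are $O(e^{-2\lambda b'|x|})$ on the real axis for some $b'>b$. Then*

$$\int(\varphi-\hat\varphi)\,d\nu=0.\tag{2.5}$$

Both functions are holomorphic for $|\mathrm{Im}\,p|<b'$, so their values at imaginary $p$ are defined.

To prove this we first bound the growth of $\nu$. Since $p^2\ge-b^2$, (2.3) gives $\Theta(t)\le{\rm const}\cdot t^{-1/2}e^{\lambda b^2/t}$ for $t\le1$. Putting $t=b/P$ in $\nu([0,P])\le e^{\lambda tP^2}\Theta(t)$ shows that $\nu([0,P])=O(P^{1/2}e^{2\lambda bP})$. Hence $e^{-2\lambda b'p}$ is integrable along the real axis.

Equation (2.3) is the sum rule for $e^{-\lambda tp^2}$, and differentiation in $t$ gives it for $p^{2n}e^{-\lambda tp^2}$. It then holds for $e^{-\lambda tp^2}\cos2\lambda ap$, because the two terms in (2.5) are entire functions of $a$ with the same Taylor coefficients. Integrating against $\sqrt{\lambda/\pi}\,\hat\varphi(a)\,da$ gives it for $e^{-\lambda tp^2}\varphi(p)$.

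The transform of this last function is $\hat\varphi$ convolved with $\sqrt{\lambda/\pi t}\,e^{-\lambda a^2/t}$. Uniformly in $t\le1$, it is $O(e^{-2\lambda b'|p|})$ on the real axis and bounded on the imaginary segment. Dominated convergence as $t\to0$ now yields (2.5).

## 3. The BTZ Black Hole and the Bound

A non-rotating black hole with horizon length $A=2\pi r_+$ has mass $M=r^2/8G$. It corresponds to

$$\Delta=\ell M+\frac c{12}=\frac c{12}(1+r^2),\qquad S_{BH}=\frac A{4G}=\frac{\pi c}3\,r.\tag{3.1}$$

It has the largest entropy among BTZ black holes of that mass, so $S_{BH}$ is the quantity to compare with $\log N(r)$.

Set $\kappa=\sinh^2(\pi r/2)$. The condition $r>r_0$ is $\kappa>1$. Define $R(q)>0$ by

$$\cosh\pi R(q)=2\kappa-\cos\pi q,\qquad0\le q\le1.\tag{3.2}$$

This function increases from $R(0)\equiv r_-$ to $R(1)=r$. Using $\int_0^\pi\log(2\cosh a-2\cos\alpha)\,d\alpha=\pi a$ in (1.1), we find

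$$S_*(r)=\frac{\pi c}3\,s(r),\qquad s(r)=\int_0^1R(q)\,dq.\tag{3.3}$$

Thus $s$ is smooth for $r>r_0$, and $S_*<S_{BH}$.

Expanding the logarithm in (1.1) gives $m(k)=\log k-\sum_{n\ge1}\binom{2n}n^2/(2nk^{2n})$. In bulk variables this becomes

$$S_*=\frac A{4G}-\frac\ell G\Big(e^{-A/2\ell}+\frac32e^{-A/\ell}+\cdots\Big).\tag{3.4}$$

At the other end of the range, $m(4)=4\mathcal G/\pi$, where $\mathcal G$ is Catalan's constant (see [7]). Some values follow.

| $r$ | $\Delta/c$ | $S_*/c$ | $S_*/S_{BH}$ |
|---|---|---|---|
| $r\downarrow r_0$ | $0.1096$ | $0.389$ | $0.662$ |
| $1/\sqrt2$ | $1/8$ | $0.650$ | $0.878$ |
| $1$ | $1/6$ | $1.016$ | $0.970$ |
| $2$ | $5/12$ | $2.093$ | $0.9994$ |

## 4. A Potential on the Strip

We need a test function whose size is nearly preserved by (2.4). We first construct its logarithm. In this section and the next, $\lambda$ is large and $C$ denotes a constant which may change from line to line. It is uniform for $r$ in compact subsets of $(r_0,\infty)$.

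Write $p=x+iy$. The function $\cosh\pi p$ maps the half strip $x>0$, $0<y<1$ conformally onto the upper half plane. The function $-\cos\pi Q$ does the same for the half strip $0<\mathrm{Re}\,Q<1$, $\mathrm{Im}\,Q>0$. The equation

$$\cosh\pi p+\cos\pi Q=2\kappa\tag{4.1}$$

therefore defines a conformal map $Q(p)$ between the two half strips, continuous up to the boundary. Its boundary values can be read off:

- For $p=iq$, $Q=iR(q)$.
- For $p=x+i$, and for real $p\le r_-$, $Q$ is imaginary.
- For $r_-\le p\le r$, $Q$ is real and $R(Q)=p$.
- For $p\ge r$, $\mathrm{Re}\,Q=1$.

Also $\sinh(\pi\,\mathrm{Im}\,Q)\le|\cos\pi Q|\le2\kappa+\cosh\pi x$, so $\mathrm{Im}\,Q\le C(1+x)$.

Define

$$u(p)=-2\,\mathrm{Re}\int_0^pQ(p')\,dp',\qquad U(q)=2\int_0^qR(q')\,dq',\tag{4.2}$$

and extend $u$ to the strip $|y|\le1$ as an even function of both $x$ and $y$. In the original half strip, $\partial_xu=-2\,\mathrm{Re}\,Q\in[-2,0]$ and $\partial_yu=2\,\mathrm{Im}\,Q$. The boundary values of $Q$ then give

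$$u(x+iq)\le u(iq)=U(q)\quad(0\le q\le1),\qquad u(x+i)=U(1)=2s,\tag{4.3}$$

$$u(x)=\min_{0\le q\le1}\big[U(q)-2q|x|\big].\tag{4.4}$$

To check (4.4), note that for $x\ge0$ the minimum occurs at $q=\mathrm{Re}\,Q(x)$. The two sides therefore have the same derivative, and both vanish at $x=0$. In particular $u\le0$ on the real axis, and $u(x)=2s-2|x|$ for $|x|\ge r$.

The normal derivative of $u$ vanishes on the imaginary axis and jumps across the real axis. Its Laplacian is $2\pi\sigma$, where $\sigma$ is the positive measure

$$d\sigma(a)=\frac2\pi\,\mathrm{Im}\,Q(|a|)\,da,\qquad\text{supported on }\ |a|\le r_-\ \text{ and }\ |a|\ge r.$$

The Green function of the strip is $\log|\tanh\frac\pi4(p-a)|$, so

$$u(p)=2s+\int\log\Big|\tanh\frac\pi4(p-a)\Big|\,d\sigma(a).\tag{4.5}$$

Indeed, the difference of the two sides is harmonic, vanishes on $y=\pm1$ and grows at most linearly. It is zero by the Phragmén–Lindelöf principle.

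Now replace $\sigma$ by point charges. For $j\ge1$, let $a_j$ be the least $a>0$ with $\frac\lambda2\sigma([0,a])=j$, and put

$$H(p)=e^{\lambda s}\prod_{j\ge1}\tanh\frac\pi4(a_j-p)\,\tanh\frac\pi4(a_j+p),\qquad f(p)=e^{-p^2}H(p)^2.\tag{4.6}$$

The product converges to an even holomorphic function for $|y|<2$. It is real on both axes, so $f\ge0$ there.

The points $\pm a_j$ lie in the support of $\sigma$. The number of them in any interval differs from its $\frac\lambda2\sigma$ measure by at most 2. Moreover,

$$\Big|\tanh\frac\pi4(p-a)\Big|^2=\frac{\cosh\frac\pi2(x-a)-\cos\frac\pi2y}{\cosh\frac\pi2(x-a)+\cos\frac\pi2y}\tag{4.7}$$

increases with $|x-a|$ and with $|y|$ when $|y|\le1$. As a function of $a$, $-\log|\tanh\frac\pi4(p-a)|$ is therefore a positive superposition of indicator functions of intervals.

Suppose $p$ is at distance at least $1/\lambda$ from the support of $\sigma$. We may then truncate this function at height $\log C\lambda$ without changing it on the support. The superposition then has total weight at most $\log C\lambda$, and (4.5) gives

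$$\Big|\log|H(p)|-\frac\lambda2u(p)\Big|\le2\log C\lambda.\tag{4.8}$$

For $|y|<1/\lambda$ we use $|H(x+iy)|\le|H(x+i/\lambda)|$, together with $|\partial_yu|\le C(1+|x|)$. The resulting factor $e^{C|x|}$ is absorbed by the Gaussian in $f$. Altogether,

$$|f(x+iy)|\le C\lambda^4e^{-x^2/2}e^{\lambda u(x+iy)},\qquad|y|\le1,\tag{4.9}$$

$$f(iq)\ge C^{-1}\lambda^{-4}e^{\lambda U(q)},\qquad1/\lambda\le q\le1,\tag{4.10}$$

$$f(x)\ge C^{-1}\lambda^{-4}e^{\lambda u(r)},\qquad r-2/\lambda\le x\le r-1/\lambda.\tag{4.11}$$

Finally, shift the contour in (2.4) to the edge of the strip, where $u=2s$. For real $x$ this gives

$$|\hat f(x)|+|\widehat{p^2f}(x)|\le C\lambda^5e^{\lambda(2s-2|x|)}.\tag{4.12}$$

Thus $f$ and its transform have the same exponential envelope for $|x|\ge r$.

## 5. Microscopic Derivation of the Entropy Bound

We now prove (1.2). Choose

$$\delta=5\sqrt{\frac{\log c}c},\qquad b=1-2\delta,\qquad b'=1-\delta,\qquad\rho=br-\delta.\tag{5.1}$$

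For large $c$ we have $c/2<\lambda<c$, and hence $2\lambda\delta^2>25\log\lambda$. We apply Section 4 with $\rho$ in place of $r$, so that $u$, $U$ and $f$ refer to the radius $\rho$.

The function $-p^2f$ is nonpositive on the real axis and nonnegative on the imaginary segment. This makes light states contribute to the sum rule with the same sign as the vacuum. To control the heavy states we add a small positive term with a longer tail. Let

$$g(p)=\lambda b'\int f(p-a)\,e^{-2\lambda b'|a|}da,\qquad\hat g(p)=\frac{b'^2}{b'^2+p^2}\,\hat f(p),\tag{5.2}$$

and define

$$\varphi=\lambda^{-11}g-p^2f,\qquad\Phi=\varphi-\hat\varphi.\tag{5.3}$$

By (4.9) and (4.12), $\varphi$ has the decay required in Section 2. Therefore $\int\Phi\,d\nu=0$. We examine $\Phi$ in three regions.

*The real axis.* Since $u\le0$ there, (4.9) bounds both $\sup|\varphi|$ and $\int|\varphi|$ by $C\lambda^4$. Hence

$$|\Phi(x)|\le C\lambda^5.\tag{5.4}$$

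*The heavy states.* For $x\ge\rho$, (4.9) and (4.12) show that

$$x^2f(x)+|\hat\varphi(x)|\le C\lambda^5e^{\lambda u(\rho)}e^{-2\lambda(x-\rho)}.$$

Keeping only the interval of (4.11) in the convolution (5.2) gives

$$\lambda^{-11}g(x)\ge C^{-1}\lambda^{-15}e^{\lambda u(\rho)}e^{-2\lambda b'(x-\rho)}.$$

For $x\ge\rho+\delta$, the second right-hand side exceeds the first by a factor of at least $C^{-1}\lambda^{-20}e^{2\lambda\delta^2}>1$. Therefore

$$\Phi(x)\ge0\qquad\text{for }x\ge br.\tag{5.5}$$

*The light states.* For $0<q\le b$,

$$\Phi(iq)=q^2f(iq)+\lambda^{-11}g(iq)+\sqrt{\frac\lambda\pi}\int\Big(x^2-\frac{\lambda^{-11}b'^2}{b'^2-q^2}\Big)f(x)\cosh(2\lambda qx)\,dx.\tag{5.6}$$

Because $b'^2/(b'^2-q^2)\le1/\delta\le\lambda$, the integrand can be negative only for $|x|<\lambda^{-5}$. There it is at least $-C\lambda^{-6}$, so the last term exceeds $-1$.

By (4.3) and (4.9), the second term is at most $C\lambda^{-7}e^{\lambda U(q)}$ in absolute value. For $q<1/\lambda$ this is less than 1. For $q\ge1/\lambda$ it is dominated by the first term, which is at least $C^{-1}\lambda^{-6}e^{\lambda U(q)}$ by (4.10). We conclude that

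$$\Phi(iq)\ge-2,\qquad\Phi(ib)\ge C^{-1}\lambda^{-6}e^{\lambda U(b)}.\tag{5.7}$$

No information about the number of light states has been used.

The large positive contribution of the vacuum must now be cancelled in the sum rule. By (5.5), only points with $p^2\le b^2r^2$ can do this. By (5.4) and (5.7), each of them contributes at least $-C\lambda^5$. Hence

$$\nu\big(\{p^2\le b^2r^2\}\big)\ge C^{-1}\lambda^{-11}e^{\lambda U(b)}.\tag{5.8}$$

According to (2.2), each such point comes from a state with $\Delta\le\frac c{12}(1+r^2)$ and an integer with $n^2\le\frac c6(1+r^2)$. The left side is therefore at most $C\sqrt c\,N(r)$. On the right side,

$$\lambda U(b)\ge\frac{\pi c}6\big[2s(\rho)-4\delta\rho\big]\ge\frac{\pi c}3s(r)-Cc\,\delta.\tag{5.9}$$

This proves (1.2).

Two variants follow at once in a conformal field theory. First, a primary has $e^{O(\sqrt c)}$ descendants in the range counted. The bound (1.2) therefore also holds for the number of Virasoro primaries.

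Second, the operator $P=L_{-1}+\bar L_{-1}$ satisfies $[P^\dagger,P]=2(L_0+\bar L_0)$. It is thus injective on states with $\Delta>0$, and it raises $\Delta$ by one. So the window $(\Delta-1,\Delta]$, with $\Delta=\frac c{12}(1+r^2)$, contains at least $(N(r)-1)/(\Delta+1)$ states. Hence (1.2) also holds for the microcanonical entropy in a window of unit width.

## 6. Spectra Which Approach the Bound

We next prove (1.3). By convex duality, a failure of (1.3) would produce a test function better than $\Phi$. We will show that the potential $u$ forbids such a function.

The parameters are chosen anew and are independent of $c$. Fix $r<\rho<r'$, and let $u$, $U$, $R$ refer to the radius $r'$. Since $R(1)=r'$, there is a $\delta\in(0,1)$ with $R(1-\delta)>\rho$. Then take $b\in(1,2)$ so close to 1 that $br<\rho$ and

$$\gamma\equiv4\big[\delta R(1-\delta)-\rho(b-1+\delta)\big]>0.\tag{6.1}$$

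Constants $C$ may depend on these choices.

Let $\xi=(c-1)/24$ and $\lambda=2\pi\xi/b^2$. Parametrize the weights by $h=\xi(1+p_1^2/b^2)$ and $\bar h=\xi(1+p_2^2/b^2)$. We look for a partition function with independent left and right temperatures,

$$Z(t_1,t_2)=\frac{e^{\lambda b^2(t_1+t_2)}+\int e^{-\lambda(t_1p_1^2+t_2p_2^2)}d\mu}{\eta(it_1)\,\eta(it_2)},\tag{6.2}$$

where $\mu$ is a positive measure on $\mathbb R^2$. The first term is the vacuum character together with one primary of each of the weights $(1,0)$, $(0,1)$, $(1,1)$.

Invariance under $t_i\to1/t_i$ is the condition

$$F_t(ib,ib)+\int F_t\,d\mu=0,\qquad F_t=e^{-\lambda(t_1p_1^2+t_2p_2^2)}-\frac{e^{-\lambda(p_1^2/t_1+p_2^2/t_2)}}{\sqrt{t_1t_2}}.\tag{6.3}$$

By continuity it suffices to impose this at positive rational $t_1,t_2$.

Let $D$ be the open disc $p_1^2+p_2^2<2\rho^2$. Call $\mu$ admissible if all Gaussians are $\mu$-integrable and

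$$\mu(D)\le\mathcal M\equiv\exp\big(4\lambda[s(r')+2\rho(b-1)]\big).\tag{6.4}$$

For large $c$, every real $p$ with $\Delta\le\frac c{12}(1+r^2)$ lies in $D$. An admissible solution of (6.3) therefore has $N(r)\le\mathcal M\,e^{O(\sqrt c)}$. Since $4\lambda<\pi c/3$, this gives (1.3) once $r'-r$ and $b-1$ are small enough. It remains to show that an admissible solution exists for all large $c$.

*Duality.* The vectors $(\int F_t\,d\mu)_t$, with $\mu$ admissible, form a convex subset of a countable product of real lines. This subset is closed.

To see this, take a sequence $\mu_n$ whose vectors converge. For $t\le\frac12$ and large $\lambda$, we have $F_{(t,t)}\ge\frac12e^{-\lambda t|p|^2}$ outside $D$. Together with (6.4), this bounds $\int e^{-\lambda t|p|^2}d\mu_n$ for every small rational $t$. A subsequence therefore converges vaguely, with uniformly small Gaussian tails. Its limit is admissible, because $D$ is open, and it gives the limiting vector.

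Suppose (6.3) has no admissible solution. The Hahn–Banach theorem then gives a finite real combination $F$ of the $F_t$ with

$$F(ib,ib)+\inf_\mu\int F\,d\mu>0.$$

This function is even in each variable, and it is a $-1$ eigenfunction of the Fourier transform:

$$F(p)=-\frac\lambda\pi\int F(p')\,e^{2i\lambda p\cdot p'}d^2p'.\tag{6.5}$$

Taking $\mu=0$ shows that $F(ib,ib)>0$, so by (6.5) $F$ is negative somewhere on $\mathbb R^2$. Taking $\mu$ to be a point mass and rescaling $F$, we obtain

$$F\ge0\ \text{ outside }D,\qquad F\ge-1\ \text{ in }D,\qquad F(ib,ib)>\mathcal M.\tag{6.6}$$

We will show that these conditions are incompatible.

*Norms.* Use the coordinates $x=\frac12(p_1+p_2)$ and $z=\frac12(p_1-p_2)$. For $q\ge0$, define the norms on $\mathbb R^2$

$$I(q)=\frac\lambda\pi\big\|e^{4\lambda qx}F\big\|_1,\qquad L(q)=\big\|e^{4\lambda qx}F\big\|_2=\big\|F(x+iq,z)\big\|_2.\tag{6.7}$$

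The last equality is Plancherel's theorem applied to (6.5). By evenness, the weight in $I(q)$ may be replaced by $\cosh(2\lambda qp_1)\cosh(2\lambda qp_2)$. Then (6.5) shows that $|F|\le I(q)$ whenever $|\mathrm{Im}\,p_1|,|\mathrm{Im}\,p_2|\le q$.

We need three estimates. First, $\frac\lambda\pi\int F=-F(0)\le1$, and the negative part of $F$ is at most 1 and is supported in $D$. Hence $I(0)\le1+4\lambda\rho^2$, and

$$L(0)^2\le\frac\pi\lambda I(0)^2\le C\lambda.\tag{6.8}$$

Second, $F(ib,ib)>0$ means that $\int Fe^{4\lambda bx}<0$. At least half of $I(b)$ therefore comes from $D$, where $x<\rho$. The Cauchy–Schwarz inequality gives

$$I(b)\le C\lambda\,e^{4\lambda\rho(b-q)}L(q),\qquad0\le q\le1.\tag{6.9}$$

Third,

$$L(1)\le C\,I(b).\tag{6.10}$$

To prove this, choose $n$ with $bn/(n+2)\ge2-b$. Cauchy's estimates bound the $n$th derivatives of $F$ on $\mathbb R^2$ by $CI(b)$. Fix a smooth kernel supported in the unit disc, with integral one and vanishing moments of orders $1,\dots,n-1$. Comparing $F$ with its convolution by this kernel, scaled to radius $\varepsilon\le1/\lambda$, gives

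$$|F(p)|\le C\varepsilon^nI(b)+C\varepsilon^{-2}\int_{|p'-p|<\varepsilon}|F|\ \le\ CI(b)\big(\varepsilon^n+\lambda^{-1}\varepsilon^{-2}e^{-4\lambda bx}\big).$$

For $x\ge0$, take $\varepsilon=\lambda^{-1}e^{-4\lambda bx/(n+2)}$. This yields $|F|\le C\lambda I(b)e^{-4\lambda(2-b)x}$, an inequality which also holds for $x<0$ since $|F|\le I(b)$. Multiplying by $|F|e^{8\lambda x}$ and integrating proves (6.10).

*The maximum principle.* For $0\le q\le1$, set

$$\mathcal A(q)=e^{-2\lambda U(q)}L(q),\qquad\mathcal B(q)=\big\|e^{-2\lambda u(x+iq)}F(x+iq,z)\big\|_2.\tag{6.11}$$

Let $\mathcal A_*=\mathcal A(q_*)>0$ be the maximum of $\mathcal A$. By (4.3), $\mathcal A\le\mathcal B$, with equality at $q=1$.

Since $u$ is harmonic for $0<y<1$, the weight in $\mathcal B$ is the modulus of a holomorphic function. The weight grows at most exponentially, while $F$ has Gaussian decay. The three-lines theorem in $L^2$ therefore applies:

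$$\mathcal B(q)\le\mathcal B(0)^{1-q}\,\mathcal B(1)^q.\tag{6.12}$$

To bound $\mathcal B(0)$, use (4.4). For $|x|\ge r'$ the minimum there is at $q=1$. For $|x|\le r'$, restricting $q$ to a uniform grid $q_j$ of $\lceil\lambda\rceil+1$ points in $[0,1]$, endpoints included, changes the minimum by at most $2r'/\lambda$. Hence

$$e^{-4\lambda u(x)}\le C\sum_je^{8\lambda q_j|x|-4\lambda U(q_j)},\qquad\text{so that}\qquad\mathcal B(0)^2\le C\lambda\,\mathcal A_*^2.\tag{6.13}$$

To bound $\mathcal B(1)$, combine (6.10) with (6.9) at $q=1-\delta$. Using $U(1)-U(1-\delta)\ge2\delta R(1-\delta)$ and (6.1), we find

$$\mathcal B(1)=\mathcal A(1)\le C\lambda\,e^{-\gamma\lambda}\mathcal A_*.\tag{6.14}$$

Inserting (6.13) and (6.14) into (6.12) at $q=q_*$ gives $1\le C\lambda e^{-\gamma\lambda q_*}$. The maximum is thus forced to lie at $q_*=O(\log\lambda/\lambda)$.

By $U\ge0$ and Hölder's inequality,

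$$e^{-2\lambda U(1)}L(1)\le\mathcal A_*\le L(q_*)\le L(0)^{1-q_*}L(1)^{q_*}.$$

With (6.8), this implies

$$\log L(1)\le\log L(0)+\frac{2\lambda U(1)}{1-q_*}\le4\lambda s(r')+C\log\lambda.\tag{6.15}$$

A last use of (6.9), at $q=1$, gives

$$F(ib,ib)\le I(b)\le\lambda^C\exp\big(4\lambda[s(r')+\rho(b-1)]\big).$$

For large $c$ this is smaller than $\mathcal M$, which contradicts (6.6). An admissible solution therefore exists, and (1.3) is proved.

## 7. Relation to Previous Derivations

The derivation in [2] gives the area formula for $r\to\infty$ at fixed $c$. The bound (1.2) applies to the same class of theories at finite $r$ and large $c$. By (3.4), it reproduces the area formula up to a term exponentially small in the horizon length.

For sparse theories, [5] obtains equality with the area formula at $r>1$. The extension of the free energy to general angular potential, conjectured there, was proved in [8]. Tauberian methods control the averaging at high energy and large $c$ [9], and at large spin [10]. Where these results apply they are more precise than (1.2). The large-$c$ statements, however, assume sparseness, and the others send the energy or spin to infinity at fixed $c$.

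The closest earlier work drops sparseness. Hellerman and Schmidt-Colinet [11] bounded the canonical entropy at $\beta=2\pi$ from below. Qualls and Shapere [6] argued that $\log N\gtrsim\pi c/6\approx0.524\,c$ at $\Delta\approx c/6$, and this was derived in Section 2.5 of [5]. At the same dimension (1.2) gives $1.016\,c$, and (1.3) shows that this coefficient is the best available from positivity and $S$ invariance. The bound also covers $0.1096\,c<\Delta<c/6$. This is part of the range in which [5] reported no universal lower bound, even for sparse theories.

The use of linear functionals on the modular crossing equation goes back to [12,13]. Its formulation in terms of Fourier eigenfunctions, and the connection with the Cohn–Elkies method [14], are taken from [15]. That work shows that there is a primary below about $c/8.503$, while numerical extrapolation suggests $c/9.08$ [16]. The lower end of our range, $\frac c{12}(1+r_0^2)\approx c/9.127$, is close to the latter value. Those works ask for one state below a given dimension, whereas we ask for the least possible number of states at each dimension.

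The asymptotics of the Cohn–Elkies program were recently determined by OpenAI using complex-analytic estimates (see the account in [17]). A subharmonic extremal problem is used for spherical designs in [18]. Our use of potential theory is in the same spirit, although no result from these papers is needed. Replacing a Riesz measure by zeros, as in (4.6), is a classical device [19].

Finally, Chang, Liu and Ma [20] construct fully modular invariant spectra with integer degeneracies, some of which reproduce the BTZ entropy at all $r>0$. Their construction shows that the area formula can be realized. Equation (1.2) limits how far below it any spectrum can fall.

## 8. Discussion

How much of the black hole entropy is guaranteed by positivity and $S$ invariance? For $r>r_0$ the answer at order $c$ is $S_*(r)$. There is no corresponding upper bound. For $c>1$, any positive multiple of a compact boson partition function can be added to $Z$ without violating the assumptions of Section 2, and this makes $N(r)$ as large as one likes. Some hypothesis such as sparseness is thus essential for excluding an excess of states. For excluding a shortage, it is needed only for the small deficit in (3.4).

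That deficit is of order $\ell/G$, the same order as the area term. It persists in the spectra (6.2), although they contain only three non-vacuum primaries below the black hole threshold. An empty spectrum below $(c-1)/12$, apart from these states, is therefore not enough to recover the area formula from $S$ invariance.

The lower bound applies to actual conformal field theories, but we have not shown that any of them attains it. The converse ignores $T$ invariance, integrality and the operator algebra, and the spectrum it supplies may depend on $r$. We do not know whether these further conditions close the gap between $S_*$ and $S_{BH}$. We have also made no claim for $r\le r_0$, or for the entropy at fixed angular momentum. The latter would seem to require a version of the potential $u$ in two complex variables.
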